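# Exact tail asymptotics for subgraph counts in dense random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the upper and lower tail probabilities of the number of copies of a fixed graph (not a matching) in $G(n,p)$. The formula holds throughout the interior of the replica symmetric phase, uniformly from the central limit scale to large deviations. We also expand the normalizing constant of non-degenerate ferromagnetic exponential random graph models to all orders in $1/n$. This disproves the phase coexistence conjecture of Bianchi, Collet and Magnanini at every point of the transition curve. The proofs use Stein's method under an exponential tilt.

## 1. Introduction

Let $N=\binom n2$. We identify a graph on $[n]$ with its edge indicators $x=(x_e)$ and write $\mathbb P_p$ for the law of $G(n,p)$. Fixed graphs $F,G,H$ are simple and have no isolated vertices. The numbers of vertices, edges, two-edge paths and triangles of $F$ are $v_F,e_F,s_F,\tau_F$. The path with $k$ edges is $P_k$.

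For an array $y=(y_e)$, let $t_F(y)$ be the average of $\prod_{ij\in F}y_{\phi(i)\phi(j)}$ over injections $\phi:V(F)\to[n]$. For a symmetric kernel $W$ on $[0,1]^2$, let $t(F,W)$ be the homomorphism density. Put
$$I_p(z)=z\log\frac zp+(1-z)\log\frac{1-z}{1-p},\qquad I_p(W)=\iint I_p(W(s,t))\,ds\,dt .$$

The tail event $\mathcal T$ is $\{t_H(x)\ge r^{e_H}\}$ if $r\ge p$, and $\{t_H(x)\le r^{e_H}\}$ if $r<p$. The pair $(p,r)$ is *replica symmetric* if $W\equiv r$ minimizes $I_p(W)$ among graphons for which $t(H,W)$ satisfies the same inequality. Let $\mathcal R_H\subset(0,1)^2$ be the interior of the set of such pairs. It always contains the diagonal (Lemma 5.1).

Lubetzky and Zhao [LZ] found the replica symmetric upper tails for regular $H$. For triangles, $\mathcal R_H$ contains every pair with
$$\big(1+(r^{-1}-1)^{1/(1-2r)}\big)^{-1}<p\le r .$$
If $H$ has Sidorenko's property, Jensen's inequality shows that $\mathcal R_H$ contains every pair with $r<p$. See [Z] for other lower tails.

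### Previous results

**Large deviations.** For fixed replica symmetric $(p,r)$, Chatterjee and Varadhan [CV] proved $\log\mathbb P_p(\mathcal T)=-NI_p(r)+o(n^2)$, following work of Chatterjee and Dey [CDey]. Nonlinear large deviation theory [CDem, E] gives a power saving in the error but does not identify the next term.

**Moderate deviations.** Féray, Méliot and Nikeghbali [FMN] and Goldschmidt, Griffiths and Scott [GGS] found $\mathbb P_p(\mathcal T)$ up to $1+o(1)$ when $|r-p|\ll n^{-1/2}$. For $n^{-1}\ll r-p\ll1$, [GGS] found it up to a factor $\exp\{o(n(r-p)^2)+O(\log n)\}$, and suggested that the $O(\log n)$ should be removable. To my knowledge, no asymptotic formula was known for fixed $r\neq p$, even for triangles.

**Exponential random graphs.** Chatterjee and Diaconis [CDia] found the $n^2$ term of the logarithm of the normalizing constant. Central limit theorems within a single phase are proved in [W, MW], and critical fluctuations were recently determined in [LSSX, MZ]. These works do not give the relative weights of coexisting phases. For the edge–triangle model, [BCM, Conjecture 3.3] predicts that both phases have explicit positive limiting weights.

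### New results

Define
$$A(a,g)=-\tfrac12\log(1-a)-\frac a2+\frac{g^2}{12},\qquad \Psi(s)=\frac1{\sqrt{2\pi}}\int_0^\infty \mathrm e^{-st-t^2/2}\,dt .$$

**Theorem 1.** *Let $s_H\ge1$. For $(p,r)\in\mathcal R_H$ put*
$$\lambda=\log\frac{r(1-p)}{p(1-r)},\qquad a=\frac{s_H}{e_H}\lambda(1-r),\qquad g=\frac{3\tau_H}{e_H}\,\frac{\lambda(1-r)^{3/2}}{r^{1/2}} .$$
*Then $a<1$. There is a real-analytic function $B_H$ on $\mathcal R_H$, vanishing on the diagonal, such that uniformly on compact subsets of $\mathcal R_H$,*
$$\mathbb P_p(\mathcal T)=(1+o(1))\,\Psi\big(|\lambda|\sqrt{Nr(1-r)}\big)\exp\{-NI_p(r)+nA(a,g)+B_H(p,r)\}.$$

For fixed $r\ne p$, the factor $\Psi$ is asymptotic to $1/(|\lambda|n\sqrt{\pi r(1-r)})$. Since $r$ may depend on $n$, the theorem also covers the whole moderate deviation range.

The function $B_H$ is given by (5.6) and is computed from a finite triangular linear system. For triangles it has the following closed form. Put $\kappa=(1-2r)/\sqrt{r(1-r)}$, $\nu=a/(1-a)$, and
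$$J=g\nu+\kappa\Big(a\nu+\frac{g^2}2\Big),\qquad \omega=\nu\sqrt{\frac{1-r}r}+\frac{(1-r)g}{3r},$$
$$D=\log(1-a)-\frac{\nu^2}2+\frac{\kappa^2\nu^3}{12}+\frac{\kappa g\nu^2}2+\frac{g^2\nu^2}4+\frac{\kappa^2g^2\nu}4+\frac{\kappa^3g^3}{36}+\frac{g^4}{24}.$$
Then
$$B_{K_3}=A+D-\tfrac12J\omega-\tfrac14(1-2a)\omega^2. \tag{1.1}$$

Next, consider a Hamiltonian $\mathcal H_n(x)=N\sum_G\beta_G(n)t_G(x)$ with finitely many terms. Assume each coefficient has an asymptotic expansion $\beta_G(n)\sim\beta_G+\beta_G'/n+\cdots$. This covers the usual models, defined with either homomorphism counts or injective counts. Put
$$\ell_\beta(z)=\sum_G\beta_Gz^{e_G}-z\log z-(1-z)\log(1-z).$$

**Theorem 2.** *Suppose that $\beta_G\ge0$ whenever $e_G\ge2$, and that $\ell_\beta''(u)<0$ at every global maximizer $u$ of $\ell_\beta$. There are constants $\Phi_j(u)$ such that, for every $L$,*
$$\sum_x\mathrm e^{\mathcal H_n(x)}=\sum_u\exp\Big\{N\ell_\beta(u)+\sum_{j=1}^L\Phi_j(u)n^{2-j}+O(n^{1-L})\Big\}.$$
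*The sum is over the global maximizers. The term indexed by $u$ gives the weight of any small fixed cut-norm ball around $u$. Moreover*
$$\Phi_1(u)=A\Big((1-u)\sum_G\beta_Gs_Gu^{e_G-1},\ 3(u(1-u))^{3/2}\sum_G\beta_G\tau_Gu^{e_G-3}\Big)+\frac12\sum_G\beta_G'u^{e_G}.$$

**Corollary 3.** *Let $\mathcal H_n=\frac\alpha n\#\{\text{triangles}\}+h\,\#\{\text{edges}\}$ with $\alpha>0$. Suppose $(\alpha,h)$ lies on the transition curve, so that $\ell_\beta$ has two global maximizers $u_1<u_2$. Then the edge density converges in probability to $u_1$. The phase $u_2$ has probability $(C+o(1))\mathrm e^{-\Delta n}$, where $C>0$ and*
$$\Delta=\Phi_1(u_1)-\Phi_1(u_2)\ge\frac{\alpha}{16}(u_2^3-u_1^3).$$
*If $h$ is replaced by $h+2\Delta/((u_2-u_1)n)$, both phases have positive limiting probability.*

We do not treat the boundary of $\mathcal R_H$, the symmetry-breaking phase, or degenerate maximizers.

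### Method and credit

The starting point is the idea behind the Cramér-type theorem of Shao, Zhang and Zhang [SZZ], which builds on Chen, Fang and Shao [CFS]. They apply the Stein identity of an exchangeable pair to exponentially weighted test functions. They bound the weighted moments by absorbing error terms, and then integrate a differential inequality in the tilt parameter.

We apply the tilted identity to all graph monomials at once. This gives a triangular linear system, and the differential inequality becomes an equation accurate to every order. The system is analogous to the loop equations of random matrix theory [BG].

We also use the moment method of [C, CDey], smoothing by exchangeable pairs in the spirit of [RR], and a nonlinear tilt as in the importance sampling scheme of [BHLN]. The function $\Phi_1$ appears in [MZ] as a drift correction at critical points. First-order moments like those in Lemma 3.2 were computed for subcritical models in [FLSW].

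## 2. Stable tilts

We identify graphs with step graphons and use three standard facts.

- **Large deviations [CV].** The space of graphons is compact in the cut metric. On it, $\mathbb P_u$ satisfies the large deviation principle with speed $N$ and lower semicontinuous rate $I_u$.
- **Counting lemma.** If $|w|\le1$ and $e_F\ge1$, then $|t(F,w)|\le4\|w\|_\square$. This remains true after inserting one-variable factors bounded by $1$. Injective and homomorphism densities differ by $O(1/n)$.
- **Pinsker's inequality.** $I_u(u+w)\ge2\|w\|_2^2$.

Fix a finite family of graphs, each with at least two edges. Let $c=(c_F)$ be real coefficients, with $c_F=0$ outside the family. For $u\in(0,1)$ put
$$\sigma^2=u(1-u),\qquad y=x-u,\qquad R=\sum_Fc_Ft_F(y),\qquad \Gamma(d)=\sum_{k\ge2}c_{K_{1,k}}d^k,$$
$$a=\sigma^2c_{P_2},\qquad b=2\sigma^2(c_{P_2}+c_{2K_2}),\qquad g=3\sigma^3c_{K_3}.$$

Call $(u,c)$ **stable** if, for some $\rho\in(0,1)$,
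$$b\le\rho\qquad\text{and}\qquad\Gamma(d)\le2\rho I_u(u+d)\quad\text{for all }d\in[-u,1-u]. \tag{2.1}$$
Letting $d\to0$ gives $a\le\rho$. The ratio $\Gamma(d)/I_u(u+d)$ extends continuously to $d=0$. Hence the set $\mathcal S$ of stable pairs is open, and $\rho$ can be chosen uniformly on compact subsets. If $(u,c)\in\mathcal S$ and $0\le s\le1$, then $(u,sc)\in\mathcal S$.

Let $\mathcal B_\eta=\{\|x-u\|_\square\le\eta\}$, and define
$$Z_\eta(u,c)=\mathbb E_u[\mathrm e^{NR};\mathcal B_\eta],\qquad \mu(x)=\frac{\mathbb P_u(x)\,\mathrm e^{NR(x)}\mathbf 1_{\mathcal B_\eta}(x)}{Z_\eta(u,c)} .$$
From now on, $\mathbb E$ and norms of random variables refer to $\mu$. This law is invariant under vertex permutations.

**Proposition 2.1.** *There are real-analytic functions $\psi_j$ on $\mathcal S$, with $\psi_1=A(a,g)$ and $\psi_j(u,0)=0$, with the following property. For every compact $\mathcal K\subset\mathcal S$, every sufficiently small fixed $\eta$, and every $L$,*
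$$\log Z_\eta(u,c)=\sum_{j=1}^L\psi_j(u,c)\,n^{2-j}+O(n^{1-L})\quad\text{uniformly on }\mathcal K.$$

The proof occupies Sections 2 and 3. All estimates there are uniform on compact subsets of $\mathcal S$. We write $\Lambda(h)=\log\mathbb E_u\mathrm e^{hy_e}$, so that $I_u(u+d)=\sup_h\{hd-\Lambda(h)\}$.

**Lemma 2.2.** *For graphons $u+w$, as $\|w\|_\square\to0$,*
$$\sum_Fc_Ft(F,w)\le(\rho+o(1))\,I_u(u+w).$$

*Proof.* Put $I=I_u(u+w)$, $d(s)=\int w(s,t)\,dt$, $m=\int d$, and $I_1=\int I_u(u+d)$. Then $I_1\le I$, $\|d\|_2^2\le I$, and $\|d\|_1\le2\|w\|_\square\to0$.

Suppose $F$ has at least three edges and is not a star. Then it contains a three-edge subgraph $F'$ of maximum degree at most two. Cauchy–Schwarz gives $|t(F,w)|\le t(F',|w|)\le\|w\|_2^3$. Combined with the counting lemma, this gives $|t(F,w)|\le(4\|w\|_\square)^{1/3}\|w\|_2^2=o(I)$. Hence
$$\sum_Fc_Ft(F,w)=\int\Gamma(d)+c_{2K_2}m^2+o(I). \tag{2.2}$$

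We next show that
$$2I_1\le I+\frac{m^2}{2\sigma^2}+o(I). \tag{2.3}$$
Fix $\delta>0$, and let $k(s)$ be $I_u'(u+d(s))$ truncated to $[-T,T]$. For $T$ large, $kd-\Lambda(k)\ge(1-\delta)I_u(u+d)$. Also $k=d/\sigma^2+O(d^2)$, so $\bar k=\int k=m/\sigma^2+O(\|d\|_2^2)$.

For bounded $h,h'$ we have
$$\Lambda(h+h')=\Lambda(h)+\Lambda(h')+\sigma^2hh'+O\big(|hh'|(|h|+|h'|)\big).$$
Applying this twice to $h(s,t)=k(s)+(k(t)-\bar k)$ gives $\iint\Lambda(h)=2\int\Lambda(k)-\sigma^2\bar k^2/2+o(I)$. Therefore
$$I\ge\iint\big(hw-\Lambda(h)\big)\ge2(1-\delta)I_1-\frac{m^2}{2\sigma^2}-o(I).$$
Since $\delta$ is arbitrary, (2.3) follows.

The function $f(d)=2\rho I_u(u+d)-\Gamma(d)$ is nonnegative and equals $(\rho-a)d^2/\sigma^2+O(|d|^3)$. Let $d'=d\,\mathbf 1\{|d|\le\|d\|_1^{1/2}\}$. Then $|m^2-(\int d')^2|\le2\|d\|_1^{1/2}\|d\|_2^2=o(I)$, so
$$\int f(d)\ge\int f(d')\ge\frac{(\rho-a)m^2}{\sigma^2}-o(I).$$
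Together with (2.3), this bounds (2.2) by $\rho I+(b-\rho)m^2/(2\sigma^2)+o(I)$. Finally, $b\le\rho$. ∎

A **rooted density** at $e=ij$ is defined as follows. Take a graph with at least one edge and two nonadjacent roots; only the roots may be isolated. Average its $y$-monomial over the injections that send the roots to $i,j$.

Write $\partial_ef=f|_{x_e=1}-f|_{x_e=0}$ and $\xi_e=N\partial_eR$. The quantity $N\partial_et_F$ is half the sum, over oriented edges of $F$, of the rooted density obtained by deleting that edge and rooting its ends. So $\xi_e$ is a linear combination of rooted densities with coefficients independent of $n$. Any rooted density $f_e$ is independent of the coordinate $x_e$ and satisfies
$$|\partial_{e'}f_e|\le C/n,\qquad\text{and}\qquad|\partial_{e'}f_e|\le C/n^2\ \text{ if }e\cap e'=\emptyset. \tag{2.4}$$

**Lemma 2.3.** *For small fixed $\eta$ and every $\varepsilon>0$,*
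$$\mu(\mathcal B_\varepsilon^c)\le\mathrm e^{-\Omega(n^2)},\qquad \mu\big(\max_e|\xi_e|>\varepsilon\big)\le\mathrm e^{-\Omega(n)}.$$

*Proof.* By Lemma 2.2 and Pinsker's inequality, $\sum_F c_Ft(F,w)-I_u(u+w)$ is at most a negative constant on $\{\varepsilon/2\le\|w\|_\square\le2\eta\}$. Also $Z_\eta\ge\mathrm e^{-o(N)}$, because $\|x-u\|_\square\to0$ under $\mathbb P_u$. The large deviation upper bound gives the first claim. The bound is uniform because, along a convergent sequence of parameters, the weights differ from those at the limit by $\mathrm e^{o(N)}$.

For the second claim, put $d_i=\operatorname{avg}_ly_{il}$ and $q_{ij}=\operatorname{avg}_ly_{il}y_{jl}$. Fix $i$ and a small $\delta<\eta/2$. Condition on the graph $x'$ induced on $[n]\setminus\{i\}$, and suppose that some completion of $x'$ lies in $\mathcal B_\delta$. Then every completion lies in $\mathcal B_{2\delta}$.

Consider the embeddings of $F$ that send a given vertex to $i$. By the counting lemma their average is $O(\delta)$, unless $F$ is a star centred at that vertex. Hence
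$$NR=\operatorname{const}(x')+\tfrac{n-1}2\Gamma(d_i)+O(\delta n).$$
Chernoff's bound gives $\mathbb E_u\mathrm e^{(n-1)I_u(u+d_i)}\le n$, and Jensen's inequality gives $\mathbb E_u\mathrm e^{(n-1)\Gamma(d_i)/2}\ge\mathrm e^{-C}$. By (2.1) and Hölder's inequality, every event $\mathcal A$ satisfies
$$\mu(\mathcal A\mid x')\le\mathrm e^{C\delta n}\,\mathbb P_u(\mathcal A\mid x')^{1-\rho}.$$

Take $\delta$ small compared with $\varepsilon^2$. Hoeffding's inequality and a union bound show that, with probability $1-\mathrm e^{-\Omega(n)}$, we have $x\in\mathcal B_\delta$ and all $|d_i|,|q_{ij}|\le\varepsilon$.

On this event, a rooted density having an edge that avoids both roots is $O(\delta)$. Any other rooted density is a nonempty product of factors $d_i,d_j,q_{ij}$, up to $O(1/n)$. Thus $\max_e|\xi_e|\le C\varepsilon$. ∎

In particular, decreasing $\eta$ changes $\mu$ by only $\mathrm e^{-\Omega(n^2)}$ in total variation. We decrease it when convenient.

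## 3. Stein's method under the tilt

Put $w_e=\Lambda'(\xi_e)$ and $\pi_e=u+w_e$. On $\mathcal B_{\eta/2}$, $\pi_e$ is the conditional probability that $x_e=1$ given the other edges. Resampling $x_e$ gives an exchangeable pair and the Stein identity
$$\mathbb E[(y_e-w_e)f]=\mathbb E[\pi_e(1-\pi_e)\,\partial_ef]+O\big(\mathrm e^{-\Omega(n^2)}\|f\|_\infty\big). \tag{3.1}$$
We omit such exponentially small errors below.

**Lemma 3.1.** *Every rooted density is $O(n^{-1/2})$ in $L^k$, for each fixed $k$.*

*Proof.* Take $k$ even. We first show that replacing $y$ by $w$ changes a rooted density by $O(n^{-1/2})$ in $L^k$.

Replace one edge of the rooted graph at a time. Each difference has the form $f=\operatorname{avg}_\phi(y_{e_\phi}-w_{e_\phi})h_\phi$, where $h_\phi$ is a product of entries of $y$ and $w$ at edges other than $e_\phi$. By (2.4), $|\partial_{e_\phi}h_\phi|\le C/n$ and $|\partial_{e'}f|\le C/n$ for every $e'$. Applying (3.1) to $h_\phi f^{k-1}$ gives
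$$\mathbb Ef^k\le\frac Cn\,\mathbb E(|f|+1/n)^{k-2}.$$
Hence $\|f\|_k\le Cn^{-1/2}$.

Since $\xi_e$ is bounded, $w_e=\sigma^2\xi_e+O(w_e^2)$. Replace $y$ by $w$ in $\xi_e$. By Hölder's inequality and symmetry, a rooted density of $w$ with at least two edges has $L^k$ norm at most $\|w_e^2\|_k$. The one-edge terms come from $P_2$ and $2K_2$. Writing $\bar w_i$ for row averages and $\bar w$ for the overall average, we get
$$w_{ij}=a(\bar w_i+\bar w_j)+(b-2a)\bar w+\mathrm{err}_{ij},\qquad\|\mathrm{err}_{ij}\|_k\le C\big(n^{-1/2}+\|w_e^2\|_k\big).$$

Averaging over $i,j$ bounds $(1-b)\bar w$. Averaging over $j$ then bounds $(1-a)\bar w_i$. Since $a,b\le\rho<1$,
$$\|w_e\|_k\le C\big(n^{-1/2}+\|w_e^2\|_k\big).$$
By Lemma 2.3, $\|w_e^2\|_k\le\varepsilon\|w_e\|_k+\mathrm e^{-\Omega(n)}$ for every fixed $\varepsilon$. Absorbing this term gives $\|w_e\|_k\le Cn^{-1/2}$. The replacement step now proves the lemma. ∎

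Put $Y=y/\sigma$ and $\kappa=(1-2u)/\sigma$, so that $Y_e^2=1+\kappa Y_e$. Let $Y_F=\prod_{e\in F}Y_e$ for a fixed copy of $F$, and let $m_F=\mathbb EY_F=\mathbb Et_F(Y)$.

**Lemma 3.2.** *For $F\ne\emptyset$ and every $L$,*
$$m_F=\sum_{j=1}^{L-1}m_{F,j}\,n^{-j}+O(n^{-L}).$$
*The coefficients are polynomials in $\sigma,\kappa,c,(1-a)^{-1},(1-b)^{-1}$. With $\nu=a/(1-a)$,*
$$m_{P_2,1}=\nu,\qquad m_{K_3,1}=g,\qquad m_{F,1}=0\ \text{ if }v_F\ge4. \tag{3.2}$$

*Proof.* **Step 1: truncation.** Let $K$ bound the degree of the polynomial $R$. Condition on the edges outside the fixed copy of $F$. Off an exponentially unlikely event, the conditional law is $\mathbb P_u$ tilted by $\mathrm e^U$, where $U$ has degree at most $K$. By (2.4), after subtracting a constant,
$$\max|U|\le C\Big(\frac1n+\sum_{e\in F}|\xi_e|\Big).$$
Under $\mathbb P_u$, $Y_F$ is orthogonal to $U^j$ for $j<e_F/K$. Taylor's formula and Lemma 3.1 give
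$$m_F=O\big(n^{-e_F/(2K)}\big). \tag{3.3}$$

**Step 2: a linear system.** Choose an edge of each $F$, and label the vertices $1,\dots,v_F$ so that this edge is $12$. Put $\zeta=\sigma\xi_{12}$. Then
$$\zeta=a\operatorname{avg}_l(Y_{1l}+Y_{2l})+g\operatorname{avg}_lY_{1l}Y_{2l}+(b-2a)\operatorname{avg}_{l,l'}Y_{ll'}+\cdots,$$
where each omitted term has at least two edges and at least two non-root vertices.

Let $\kappa_j$ be the cumulants of $Y_e$ under $\mathbb P_u$, so $\kappa_2=1$, $\kappa_3=\kappa$ and $\kappa_4=\kappa^2-2$. Apply (3.1) to $Y_{F-12}$ and expand $\Lambda'$. By Lemma 3.1,
$$m_F=\sum_{k=1}^{2L-1}\frac{\kappa_{k+1}}{k!}\,\mathbb E[\zeta^kY_{F-12}]+O(n^{-L}). \tag{3.4}$$

Expand $\zeta^k$ into averages over the positions of the non-root vertices of $k$ rooted graphs. Call these vertices, and the edges of the rooted graphs, *new*. Sort the terms by the pattern of equalities among the new vertices and $3,\dots,v_F$. A pattern has *$j$ coincidences* if it lowers the number of distinct vertices by $j$. Its probability is a rational function of $n$ of the form $n^{-j}(1+O(1/n))$.

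Using $Y_e^2=1+\kappa Y_e$, each pattern gives a linear combination of moments $m_G$, with $m_\emptyset=1$. By (3.3), we may discard those with $e_G>2KL$. So the finite vector $m=(m_F)_{1\le e_F\le2KL}$ satisfies
$$m=Q_nm+h_n+O(n^{-L}),$$
where $Q_n$ and $h_n$ have power series in $1/n$.

**Step 3: invertibility.** The limits $Q_\infty$ and $h_\infty$ come from patterns without coincidences. In such a pattern, $G$ consists of $F-12$ and at least $k$ new edges, none of which meets $\{3,\dots,v_F\}$. Thus $h_\infty=0$, $e_G\ge e_F$ and $v_G\ge v_F$.

Equality in both inequalities requires $k=1$ and a single new edge. There are three cases.

- If $12$ is an isolated edge of $F$, all the one-edge terms give $G\cong F$. Their total coefficient is $b$.
- If exactly one end of $12$ is a leaf, equality holds only when the new edge is attached to the other end. Then $G\cong F$, with coefficient $a$.
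- If neither end is a leaf, equality is impossible.

So, with graphs ordered by $e_F+v_F$, the matrix $Q_\infty$ is triangular with diagonal entries in $\{0,a,b\}$. Inverting $1-Q_n$ gives the expansion. By uniqueness of asymptotic expansions, its coefficients do not depend on $L$.

**Step 4: first order.** We have $m_{\cdot,1}=Q_\infty m_{\cdot,1}+\lim nh_n$. A pattern contributes to $h_n$ only if every edge is repeated. Then every new vertex, and each of $3,\dots,v_F$, must take part in a coincidence.

With one coincidence this is impossible if $v_F\ge4$. If $v_F=3$, it forces a single new vertex, placed at $3$. Thus $\lim nh_n$ equals $0$ for $v_F\ge4$, equals $a$ for $P_2$, and equals $g$ for $K_3$.

Since $Q_\infty$ never lowers the number of vertices, $m_{F,1}=0$ for $v_F\ge4$. The three-vertex equations then read $m_{P_2,1}=am_{P_2,1}+a$ and $m_{K_3,1}=g$. ∎

*Proof of Proposition 2.1.* We have $\log Z_\eta(u,0)=O(\mathrm e^{-\Omega(n^2)})$ and
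$$\frac d{ds}\log Z_\eta(u,sc)=N\sum_Fc_F\,\sigma^{e_F}m_F(u,sc).$$
Insert Lemma 3.2 and integrate over $s\in[0,1]$. By (3.2),
$$\psi_1=\frac12\int_0^1\Big(\frac{sa^2}{1-sa}+\frac{sg^2}3\Big)ds=A(a,g).\qquad∎$$

## 4. Exponential random graphs

Let $\mathcal H=N\sum_G\beta_Gt_G(x)$ with arbitrary real coefficients, and suppose $\ell_\beta'(u)=0$. Expanding over edge subsets gives $t_G(x)=\sum_{F\subseteq G}u^{e_G-e_F}t_F(y)$. Hence
$$\mathrm e^{\mathcal H(x)}=\mathrm e^{N\ell_\beta(u)}\,\mathbb P_u(x)\,\mathrm e^{NR(x)},$$
where $R$ collects the terms with $e_F\ge2$. Also $\ell_\beta''(u)=-(1-b)/\sigma^2$.

Suppose the resulting pair $(u,c)$ is stable. By the implicit function theorem, it continues analytically to stable pairs $(u(\beta),c(\beta))$ for nearby $\beta$. For such $\beta$, the original ball $\mathcal B_\eta$ lies between the balls of radii $\eta/2$ and $2\eta$ around $u(\beta)$. Proposition 2.1 therefore gives, locally uniformly in $\beta$,
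$$\log\sum_{x\in\mathcal B_\eta}\mathrm e^{\mathcal H(x)}=N\ell_\beta(u(\beta))+\sum_{j=1}^L\psi_j(u(\beta),c(\beta))\,n^{2-j}+O(n^{1-L}). \tag{4.1}$$

*Proof of Theorem 2.* By [CDia, Theorems 3.2 and 4.1], the graphs outside fixed small balls around the maximizers carry a fraction $\mathrm e^{-\Omega(n^2)}$ of the total weight. An $O(n)$ change in the Hamiltonian does not affect this.

We check that each maximizer $u$ is stable. The assumption $\ell_\beta''(u)<0$ gives $b<1$. For $z=1+d/u\ge0$, put
$$f_k=z^k-1-k(z-1)=(z-1)^2\sum_{i=0}^{k-2}(k-1-i)z^i .$$
Then $f_1=0$, and $f_k/(k-1)$ is nondecreasing for $k\ge2$. If $e_G\ge2$, then $v_G\ge3$, so
$$\sum_{v\in V(G)}f_{\deg v}\le\frac{2e_G-v_G}{e_G-1}f_{e_G}\le2\rho f_{e_G},$$
with $\rho<1$ depending only on the family of graphs. Consequently
$$\Gamma(d)=\sum_G\beta_Gu^{e_G}\sum_vf_{\deg v}\le2\rho\sum_G\beta_Gu^{e_G}f_{e_G}\le2\rho I_u(u+d).$$
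The last inequality is the statement $\ell_\beta(u+d)\le\ell_\beta(u)$.

Now substitute $\beta(n)$ in (4.1) and expand in $1/n$. The formula for $\Phi_1$ follows from $\psi_1=A$ and $\partial_{\beta_G}[\ell_\beta(u(\beta))]=u^{e_G}$. ∎

*Proof of Corollary 3.* Here $\beta_{K_3}(n)=\frac\alpha3(1-\frac2n)$. Put $a(u)=\alpha u^2(1-u)$. The sign of $\ell_\beta''(u)$ is that of $2a(u)-1$, and $a(u)$ is unimodal with its peak at $2/3$. So $\{\ell_\beta''\ge0\}$ is an interval containing $2/3$, and it lies strictly between the two maximizers. Thus $u_1<2/3<u_2$ and $a_i:=a(u_i)<1/2$.

Theorem 2 applies and gives
$$\Phi_1(u)=\tilde A(a(u),u)-\frac{\alpha u^3}3,\qquad\tilde A(a,u)=-\tfrac12\log(1-a)-\frac a2+\frac{a^2(1-u)}{12u}.$$
The function $\tilde A$ decreases in $u$. For $0\le a\le\frac12$ we have $0\le\partial_a\tilde A(a,u_2)\le\frac{13}{24}$. Since $u_2(u_2^2-u_1^2)\le u_2^3-u_1^3$ and $u_2>2/3$, we also have $a_2-a_1\le\frac\alpha2(u_2^3-u_1^3)$. Hence
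$$\Delta\ge\Big(\frac13-\frac{13}{48}\Big)\alpha(u_2^3-u_1^3)=\frac\alpha{16}(u_2^3-u_1^3).$$
Theorem 2 with $L=2$ gives the probability of the phase $u_2$. Adding $h'/n$ to $h$ adds $h'u/2$ to $\Phi_1(u)$, which proves the last claim. ∎

The next lemma is needed for Theorem 1.

**Lemma 4.1.** *Suppose the parameters of $\mu$ converge to a stable pair. Then $nt_{K_2}(Y)$ converges in law, with all moments, to $\mathcal N(m_{K_2,1},2/(1-b))$. If $e_F\ge2$, then $nt_F(Y)\to m_{F,1}$ in every $L^k$.*

*Proof.* Fix $z\in\mathbb R$. If $e_F\ge2$, tilting by $\mathrm e^{znt_F(Y)}$ changes $c_F$ by $O(1/n)$. Integrating Lemma 3.2 along this change gives $\log\mathbb E\mathrm e^{znt_F(Y)}\to zm_{F,1}$.

For $F=K_2$, the tilt adds $h\sum_ey_e$ to the Hamiltonian, where $h=zn/(N\sigma)$. The first term of (4.1) changes by
$$N\Big(\frac{h^2\sigma^2}{2(1-b)}+O(|h|^3)\Big)\longrightarrow\frac{z^2}{1-b}.$$
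The change in $n\psi_1$ converges to a constant times $z$, and the other terms change by $o(1)$. So the moment generating functions converge to a Gaussian one. Its mean is $\lim nm_{K_2}=m_{K_2,1}$. ∎

## 5. Proof of Theorem 1

Take $u=r$ and write
$$X=\frac{t_H(x)-r^{e_H}}{e_Hr^{e_H-1}}=t_{K_2}(y)+\sum_{e_F\ge2}\gamma_Ft_F(y).$$
Here
$$\gamma_{P_2}=\frac{s_H}{e_Hr},\qquad\gamma_{K_3}=\frac{\tau_H}{e_Hr^2},\qquad\gamma_{P_2}+\gamma_{2K_2}=\frac{e_H-1}{2r}.$$
Put $\Gamma_H(d)=\sum_{k\ge2}\gamma_{K_{1,k}}d^k$. For a kernel $w$, put $X(w)=\iint w+\sum_F\gamma_Ft(F,w)$.

### Replica symmetry gives stability

**Lemma 5.1.** *For each $r$, the set $\{p:(p,r)\in\mathcal R_H\}$ is an interval containing $r$. If $(p,r)\in\mathcal R_H$, the constant $r$ is the only minimizer, and there is $\rho\in(0,1)$ with $\lambda\Gamma_H(d)\le2\rho I_r(r+d)$ for all $d\in[-r,1-r]$.*

*Proof.* We have $I_p(r+w)-I_p(r)=I_r(r+w)+\lambda\iint w$. Replica symmetry therefore means that
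$$I_r(r+w)+\lambda\iint w\ge0\qquad\text{whenever }\lambda X(w)\ge0. \tag{5.1}$$
This holds for small $|\lambda|$, because $|X(w)-\iint w|\le C\|w\|_2^2$. It is preserved when $\lambda$ is multiplied by a number in $(0,1]$. This proves the first claim.

The other claims are trivial if $\lambda=0$. Otherwise, since $(p,r)$ is an interior point, (5.1) holds with $\lambda/\rho$ in place of $\lambda$, for some $\rho\in(0,1)$. Every admissible $w$ then satisfies $I_p(r+w)-I_p(r)\ge(1-\rho)I_r(r+w)$. This gives uniqueness.

Let $w=d$ where exactly one coordinate lies in $[0,\varepsilon]$. Elsewhere let $w$ be a constant, chosen so that $X(w)=0$. By the implicit function theorem this constant is $O(\varepsilon)$. For $k\ge2$ we have $t(K_{1,k},w)=\varepsilon d^k+O(\varepsilon^2)$, and all non-stars have density $O(\varepsilon^2)$. So
$$\iint w=-\varepsilon\Gamma_H(d)+O(\varepsilon^2),\qquad I_r(r+w)=2\varepsilon I_r(r+d)+O(\varepsilon^2).$$
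Insert these in (5.1) with $\lambda/\rho$, and let $\varepsilon\to0$. ∎

### The tilt

It suffices to prove Theorem 1 along sequences $(p_n,r_n)$ that converge in $\mathcal R_H$ and stay on one side of the diagonal. We drop the index $n$.

Tilting by $X$ itself can violate the condition $b<1$. We use instead
$$V=N(X-MX^2),\qquad M=\frac{e_H-1}{2r}.$$
For small $\eta$, $V$ and $X$ have the same sign on $\mathcal B_\eta$.

Expand each product $t_Ft_G$ according to how the two copies overlap. The leading term is $t_{F\sqcup G}$. Terms with at most one edge require a shared edge, so their coefficients are $O(n^{-2})$. Hence
$$V=Nt_{K_2}(y)+N\sum_{e_F\ge2}\gamma_F(n)t_F(y)-M\sigma^2+\mathcal E .$$
Here $\gamma(n)=\gamma^*+\gamma^{**}/n+O(n^{-2})$, with $\gamma^*,\gamma^{**}$ analytic in $r$. The remainder is $\mathcal E=O(1/n)+O(1)\,t_{K_2}(y)$, with deterministic coefficients.

We have $\gamma^*_F=\gamma_F$ for connected $F$, and $\gamma^*_{2K_2}=\gamma_{2K_2}-M$. So the pair $(r,\lambda\gamma^*)$ has $b=0$ and $\Gamma=\lambda\Gamma_H$, and it is stable by Lemma 5.1. Its parameters $a,g$ are those in Theorem 1. In particular $a<1$.

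Let $\mu$ be the tilted law with $c=\lambda\gamma(n)$. Since $\mathbb P_p(x)=\mathbb P_r(x)\exp\{-NI_p(r)-\lambda Nt_{K_2}(y)\}$,
$$\mathbb P_p(\mathcal T\cap\mathcal B_\eta)=\mathrm e^{-NI_p(r)-\lambda M\sigma^2}Z_\eta(r,\lambda\gamma(n))\;\mathbb E\big[\mathrm e^{-\lambda V+\lambda\mathcal E};\mathcal T\big]. \tag{5.2}$$

Put $\sigma_n=\sigma\sqrt N$. By Lemma 4.1 and (3.2),
$$\frac V{\sigma_n}\Rightarrow\mathcal N\Big(\theta,\frac1{1-b}\Big),\qquad\theta=\frac{m_{K_2,1}+\sigma\gamma_{P_2}\nu+\sigma^2\gamma_{K_3}g}{\sqrt2}. \tag{5.3}$$
The function $\theta$ is analytic in $(p,r)$ and vanishes when $\lambda=0$. Let $f_*$ be the limiting normal density.

### A local limit theorem

**Lemma 5.2.** *For every fixed $\delta>0$,*
$$\sup_{z\in\mathbb R}\big|\sigma_n\,\mu(z\le V<z+\delta)-\delta f_*(z/\sigma_n)\big|\to0 .$$

*Proof.* Write $\partial_eV=1+\chi_e$. Up to a constant $O(n^{-2})$, $\chi_e$ is a bounded linear combination of rooted densities. So $\xi_e$ and $\chi_e$ are $O(n^{-1/2})$ in every $L^k$.

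The averages over $e$ of $y_e,\xi_e,\chi_e,y_e\xi_e,y_e\chi_e$ are combinations of densities $t_F(y)$ with $F\ne\emptyset$, up to $O(n^{-2})$. By Lemma 4.1, they are $O(1/n)$ in $L^2$.

We also claim that, in $L^1$,
$$n\operatorname{avg}_e(1-x_e)\chi_e^2\to\Sigma:=(1-r)\big\{2\sigma^2\gamma_{P_2}^2(1+\nu)+9\sigma^4\gamma_{K_3}^2\big\}. \tag{5.4}$$
To see this, expand the left side into densities $t_G(Y)$ and apply Lemma 4.1.

- A term without coincidences has $e_G\ge2$, and contributes only if $v_G=3$. This happens only for the squares of the two degree terms of $\chi_e$, and gives the part containing $\nu$.
- A term with coincidences contributes only if there is exactly one and $G=\emptyset$. This happens only for the squares of the degree and codegree terms, and gives the rest.

Since $s_H\ge1$ and $1+\nu=1/(1-a)>0$, we have $\Sigma>0$.

Let $\varphi(t)=\mathbb E\mathrm e^{itV}$, with $t$ in a fixed bounded interval. Define
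$$S_e(t)=x_e-(1-x_e)\frac r{1-r}\exp\{\xi_e+it\,\partial_eV\}.$$
Conditioning on the other edges shows that $\mathbb E[S_e(t)f\mathrm e^{itV}]=0$ for bounded $f$ not depending on $x_e$, again up to an exponentially small error. Writing $f=f|_{x_e=0}+x_e\partial_ef$, we obtain for all bounded $f$
$$\big|\mathbb E[S_e(t)f\mathrm e^{itV}]\big|\le\mathbb E|\partial_ef|. \tag{5.5}$$

**Away from $2\pi\mathbb Z$.** Let $\bar S=\operatorname{avg}_eS_e(t)$ and $s_0=r(1-\mathrm e^{it})$. Taylor expansion and the bounds above give $\|\bar S-s_0\|_2\le C/n$. By (2.4), $|\partial_e\bar S|\le C/n^2$. Thus (5.5) shows that $\mathbb E[\bar S\mathrm e^{itV}]$ and $\mathbb E[\bar S^2\mathrm e^{itV}]$ are $O(n^{-2})$. Expanding $\mathbb E[(\bar S-s_0)^2\mathrm e^{itV}]$ gives
$$|\varphi(t)|\le\frac C{n^2|1-\mathrm e^{it}|^2}.$$

**Near nonzero points of $2\pi\mathbb Z$.** Let $t=2\pi j+O(1/n)$ with $j\ne0$. Then
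$$S_e(t)=S_e(0)-\frac{itr}{1-r}(1-x_e)\chi_e+O\big(n^{-1}+\xi_e^2+\chi_e^2\big).$$
Put $U=\operatorname{avg}_e\chi_eS_e(0)$. Since $|\partial_eU|\le C/n^2$, applying (5.5) at $t=0$ to $f=\chi_eU$ gives $\mathbb EU^2=O(n^{-5/2})$. So $nU\to0$ in $L^2$, and (5.4) gives
$$n\operatorname{avg}_e\chi_eS_e(t)\to-\frac{2\pi ijr}{1-r}\,\Sigma\ne0\quad\text{in }L^1 .$$
By (5.5), the left side multiplied by $\mathrm e^{itV}$ has expectation $o(1)$. Hence $\varphi(t)\to0$.

**Inversion.** Let $h$ be continuous and integrable, with compactly supported Fourier transform. In the inversion integral for $\mathbb Eh(V-z)$, substitute $t=2\pi j+s/\sigma_n$ on each interval $|t-2\pi j|\le\pi$.

The first estimate gives the dominating function $C\min(1,s^{-2})$. The second estimate removes the terms with $j\ne0$, and (5.3) handles $j=0$. Thus, uniformly in $z$,
$$\sigma_n\mathbb Eh(V-z)=f_*(z/\sigma_n)\int h+o(1).$$
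The indicator of a bounded interval lies between two such functions with arbitrarily close integrals (Selberg's functions, see [V]). This proves the lemma. ∎

### Conclusion of the proof

Consider the upper tail; for the lower tail, replace $(V,\lambda)$ by $(-V,-\lambda)$. Pass to a subsequence along which $\lambda\sigma_n$ converges in $[0,\infty]$.

If the limit is finite, then $\lambda\to0$ and $\theta\to0$. By (5.3), $\mathbb E[\mathrm e^{-\lambda V};V\ge0]\sim\Psi(\lambda\sigma_n)$.

If the limit is infinite, sum Lemma 5.2 over the intervals $[j\delta,(j+1)\delta)$ with weights $\mathrm e^{-\lambda j\delta}$, and then let $\delta\to0$. This gives
$$\mathbb E[\mathrm e^{-\lambda V};V\ge0]\sim\frac{f_*(0)}{\lambda\sigma_n}.$$

Since $b=0$, in both cases the expectation is asymptotic to $\mathrm e^{-\theta^2/2}\Psi(\lambda\sigma_n)$, which is at least of order $1/n$. The factor $\mathrm e^{\lambda\mathcal E}$ is bounded, and it is $1+O(\varepsilon)$ on $\mathcal B_\varepsilon$. By Lemma 2.3 it can be dropped from (5.2).

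Uniqueness of the minimizer, compactness and the large deviation upper bound give
$$\mathbb P_p(\mathcal T\setminus\mathcal B_\eta)\le\mathrm e^{-NI_p(r)-\Omega(n^2)},$$
which is negligible. Applying Proposition 2.1 in (5.2) proves Theorem 1, with
$$B_H=\psi_2(r,\lambda\gamma^*)+\lambda\gamma^{**}\cdot\nabla_c\psi_1(r,\lambda\gamma^*)-\lambda M\sigma^2-\frac{\theta^2}2. \tag{5.6}$$
∎

## 6. The constant for triangles

We prove (1.1). Take the family $\{P_2,K_3\}$, so that $b=2a$, and let $|a|$ be small. Put $\epsilon=1/(n-2)$. Then
$$\zeta=a(d_1+d_2)+gq,\qquad d_i=\epsilon\sum_{l\ge3}Y_{il},\qquad q=\epsilon\sum_{l\ge3}Y_{1l}Y_{2l}.$$
Write $[U]$ for the coefficient of $\epsilon^2$ in $\mathbb EU$, and put $[F]=[Y_F]$. Let $z=m_{K_2,1}$ and $\bar\nu=1+\nu$, so that $a\bar\nu=\nu$.

By (3.2), $\mathbb E\zeta^2=(2a\nu+g^2)\epsilon+O(\epsilon^2)$. Equation (3.4) for $K_2$ therefore gives $(1-2a)z=J$.

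Apply Lemma 4.1 to the products $t_{K_2}^2$, $t_{K_2}t_{P_2}$ and $t_{P_2}^2$. This gives
$$[2K_2]=z^2+\frac{4a}{1-2a}-4\nu,\qquad[K_2\sqcup P_2]=z\nu,\qquad[P_2\sqcup P_2]=\nu^2 .$$

For $v_F\ge4$, the terms of (3.4) contribute to $[F]$ as follows.

- With no coincidence, a monomial $Y_G$ contributes $[G]$.
- With one coincidence, it contributes $z$, $\nu$ or $g$ if $G$ is $K_2$, $P_2$ or $K_3$ respectively, and $0$ otherwise.
- With two coincidences, only the constant monomial contributes.

**A vanishing rule.** Call $F$ *covered* if there are two vertex triples such that every edge lies inside one of them. We claim that $[F]=0$ if $v_F\ge5$ and $F$ is not covered.

A constant term would need at least three coincidences. With one coincidence, the repeated edges of $F$ lie in one triple $\{1,2,l\}$, so $v_G\le3$ would make $F$ covered.

With no coincidence, $G$ is again not covered. Indeed, in a cover of $G$, a triple containing a new edge contains at most one vertex $l\in\{3,\dots,v_F\}$. Replacing that triple by $\{1,2,l\}$ would cover $F$.

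So these coefficients solve a homogeneous invertible triangular system, and they vanish.

**The remaining graphs.** These rules give the following table, read from top to bottom. The *fork* is $K_{1,3}$ with one edge subdivided. For each tree we take $12$ to be a pendant edge, on the long arm in the case of the fork. Powers $\zeta^k$ with $k\ge3$ contribute nothing. So in each row $[F]$ equals the second column plus $\kappa/2$ times the third, and the last column solves this equation.

| $F$ | $[\zeta Y_{F-12}]$ | $[\zeta^2Y_{F-12}]$ | $[F]$ |
|---|---|---|---|
| $P_4$, fork | $a[F]+a\nu$ | $0$ | $\nu^2$ |
| $K_{1,4}$ | $a[F]+3a\nu$ | $0$ | $3\nu^2$ |
| $C_4$ | $2a\nu^2+2a\nu+2g^2$ | $0$ | $2\nu^2+2g^2$ |
| $P_3$ | $a[F]+az\nu+g\nu^2+a(z+\kappa\nu)+g(\nu+a)$ | $\nu(2a\nu+g^2)$ | $2z\nu+\kappa\nu^2+g\nu(2+\nu)$ |
| $K_{1,3}$ | $a[F]+az\nu+g\nu^2+2a(z+\kappa\nu)$ | $\nu(2a\nu+g^2)+2\nu^2$ | $3z\nu+\kappa\nu^2(3+\nu)$ |

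Expanding the sums that define $d_1,d_2,q$ now gives
$$\begin{aligned}
[d_1^2]&=[P_2]+\kappa z-\nu,&[d_1d_2]&=[2K_2]+\nu,\\
[d_1q]&=[P_3]+z+\kappa\nu,&[q^2]&=[C_4]+2\kappa z+\kappa^2\nu,\\
[d_1^3]&=3z\bar\nu+\kappa\bar\nu^3,&[d_1^2d_2]&=z\bar\nu,\\
[d_1^2q]&=\nu\bar\nu,&[d_1d_2q]&=\bar\nu^2,\\
[d_1q^2]&=z+\kappa\bar\nu,&[q^3]&=\kappa^2+3\nu .
\end{aligned}$$
Up to exchanging $d_1$ and $d_2$, the only nonzero coefficients of degree four are
$$[d_1^4]=3\bar\nu^2,\qquad[d_1^2d_2^2]=\bar\nu^2,\qquad[d_1^2q^2]=\bar\nu,\qquad[q^4]=3 .$$

Put $\Xi=\zeta+\frac\kappa2\zeta^2+\frac{\kappa^2-2}6\zeta^3$. By (3.1), symmetry and Lemma 3.1, $[K_3]=[q\,\Xi]$ and $[P_2]=[d_1\Xi]$. Substituting the values above gives
$$[K_3]=3z(\nu+\kappa g)+3(\kappa+g)\nu^2+3\kappa^2g\nu+\tfrac12\kappa^3g^2+g^3,$$
$$[P_2]\big|_{g=0}=\nu\Big\{[2K_2]+\kappa z(1+3\nu)+\tfrac12\kappa^2\nu\bar\nu^2+(\kappa^2-2)\nu^2\Big\}.$$
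Using $(1-2a)z=J$ and $d\nu/da=\bar\nu^2$, these equal $6\,\partial_gD^*$ and $2\,\partial_aD^*|_{g=0}$ respectively, where
$$D^*=D-\tfrac12\log(1-2a)+\frac{J^2}{4(1-2a)} .$$

We have $\partial_a\log Z_\eta=Nm_{P_2}$ and $\partial_g\log Z_\eta=Nm_{K_3}/3$. Also $N\epsilon=\frac{n+1}2+O(1/n)$ and $N\epsilon^2=\frac12+O(1/n)$. Integrating first in $a$ at $g=0$, and then in $g$, gives
$$\log Z_\eta=(n+1)A(a,g)+D^*+O(1/n).$$

Finally, let $H=K_3$ and fix a small $\lambda\ne0$. The argument of Section 5 then also applies with $M=0$, since $b=2a<1$. In that case $\gamma(n)=\gamma$, $\mathcal E=0$ and $\theta=(z+\omega)/\sqrt2$. Hence
$$\sqrt{2\pi}\,f_*(0)=\sqrt{1-2a}\,\exp\{-\tfrac14(1-2a)(z+\omega)^2\}.$$
Comparing with Theorem 1 gives
$$B_{K_3}=A+D^*+\tfrac12\log(1-2a)-\tfrac14(1-2a)(z+\omega)^2,$$
which simplifies to (1.1).

For fixed $r$, both sides of (1.1) are analytic in $p$ on the interval of Lemma 5.1. So (1.1) holds on all of $\mathcal R_{K_3}$. ∎
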